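\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\TDP}{\textsc{Temporally Disjoint Paths}}
\newcommand{\TDW}{\textsc{Temporally Disjoint Walks}}
\newcommand{\RBJ}{\textsc{Red-Blue Joins}}
\newcommand{\rd}{\mathsf r}
\newcommand{\bl}{\mathsf b}
\newcommand{\problemdef}[3]{\begin{center}\begin{tabular}{@{}lp{0.8\textwidth}@{}}
\multicolumn{2}{@{}l}{#1}\\ \textbf{Input:}&#2\\ \textbf{Question:}&#3\end{tabular}\end{center}}

\title{Few Agents, Few Time Steps:\\ Temporally Disjoint Paths and Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two paths in a temporal graph are temporally disjoint if no vertex is occupied by both at once. Klobas, Mertzios, Molter, Niedermeier, and Zschoche proved that finding such paths is NP-hard for two source-sink pairs and three time steps. We determine the range of this theorem. It holds for underlying graphs of maximum degree three, but the same case is polynomial-time solvable as soon as the underlying graph excludes any fixed minor. With one more pair or one more time step, the problem is NP-hard on graphs of maximum degree three that exclude a fixed minor. This classifies every fixed number of pairs and every fixed lifetime. We also show that the path and the walk version are W[1]-hard in the number of pairs with only two time steps, even on planar graphs of maximum degree three.
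\end{abstract}

\section{Introduction}
In a static undirected graph, any fixed number of vertex-disjoint paths with given ends can be found in polynomial time~\cite{GM13}. Klobas et al.~\cite{KMMNZ} carried this problem over to temporal graphs, where it models agents that move through a changing network without colliding. Their central negative result is that \TDP{} is NP-hard for $|S|=2$ source-sink pairs and lifetime $T=3$. For \TDW, where an agent may return to a vertex, they proved W[1]-hardness and membership in XP with respect to $|S|$. We ask which networks make the problem hard when both $|S|$ and $T$ are small.

\paragraph*{Related work.}
For unbounded lifetime, Klobas et al.\ treated lines and trees. Kunz, Molter, and Zehavi~\cite{KMZ}, working with strict paths, showed that the path version is W[1]-hard for $|S|$ plus the vertex cover number and fixed-parameter tractable for $|S|$ plus the feedback edge number. They also showed that the walk version is W[1]-hard for $|S|$ on stars. Their reductions use many time steps. When all pairs coincide, two paths can be found in polynomial time, while three are NP-hard to find in directed temporal graphs of lifetime three~\cite{ILMS}.

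For fixed $|S|$ and $T$, underlying graphs of bounded treewidth can be handled by MSO model checking~\cite{DELS}. Those of bounded genus can be handled by Schrijver's algorithm for partially disjoint paths~\cite{Sch15}, after guessing the first and last edge of each path in each time step. Neither method covers general graphs with an excluded minor.

\paragraph*{Our contributions.}
Our main result is the following classification; see also Table~\ref{tab}. A graph is \emph{subcubic} if its maximum degree is at most three.

\begin{theorem}\label{thm:main}
Fix $k,T\ge1$ and consider \TDP{} with $k$ pairs and lifetime $T$.
\begin{enumerate}
\item[(a)] If $k=1$ or $T\le2$, the problem is polynomial-time solvable.
\item[(b)] If $(k,T)=(2,3)$, it is NP-hard on subcubic graphs, and for every graph $H$ it is polynomial-time solvable on $H$-minor-free graphs.
\item[(c)] In all other cases it is NP-hard on subcubic $K_h$-minor-free graphs, for an absolute constant $h$. If $k\ge3$, one can take $h=8$.
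\end{enumerate}
\end{theorem}

Part (a) follows easily from~\cite{KMMNZ}. Most of the work goes into the algorithm in (b) and the reductions in (c). A subcubic graph is a minor of $G$ if and only if it is a topological minor of $G$. Hence (b) gives the exact range of the hardness theorem of Klobas et al.

\begin{corollary}
Let $\mathcal C$ be a graph class closed under topological minors. \TDP{} with $|S|=2$, $T=3$, and underlying graph in $\mathcal C$ is NP-hard if $\mathcal C$ contains all subcubic graphs. Otherwise it is polynomial-time solvable.
\end{corollary}

We also strengthen their W[1]-hardness theorem to planar graphs and $T=2$ (Theorem~\ref{thm:w1}). This lifetime is optimal, since the case $T=1$ is fixed-parameter tractable~\cite{GM13}.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
&$|S|=2$&fixed $|S|\ge3$\\
\midrule
$T\le2$&polynomial&polynomial\\
$T=3$&NP-hard, but polynomial if a minor is excluded&NP-hard without $K_8$ minor\\
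$T\ge4$&NP-hard without $K_h$ minor&NP-hard without $K_8$ minor\\
\bottomrule
\end{tabular}
\caption{Complexity of \TDP. All hardness results hold on subcubic graphs.}\label{tab}
\end{table}

Our NP-hardness proofs keep an idea from~\cite{KMMNZ}: one agent prevents another from waiting. The algorithm first uses the two paths theorem to reduce the problem to a parity problem with two colors. On a surface we encode that problem by group-valued potentials, following Schrijver~\cite{Sch94,Sch15}. Our group is the infinite dihedral group, whose Cayley graph is a line. This lets us handle the vortices of the graph minor structure theorem by dynamic programming over separators that depend on the solution, in the spirit of the Voronoi separators of Marx and Pilipczuk~\cite{MP}.

\section{Preliminaries and problem definition}
We write $[n]=\{1,\dots,n\}$. Disjoint paths in a static graph are vertex-disjoint, and a path may consist of one vertex. We sometimes identify a path with its vertex set. Two disjoint paths with given ends can be found in polynomial time~\cite{GM13}. To \emph{guess} an object means to try all of polynomially many possibilities.

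\paragraph{Temporal graphs and temporally disjoint paths.}
We use the model of~\cite{KMMNZ}. A temporal graph $\mathcal G=(V,(E_t)_{t\in[T]})$ has \emph{layers} $G_t=(V,E_t)$ and \emph{underlying graph} $(V,\bigcup_tE_t)$. The edges in $E_t$ have \emph{label} $t$. Graph properties of $\mathcal G$ refer to its underlying graph. A \emph{temporal walk} is a walk $v_0,\dots,v_m$ with times $t_1\le\dots\le t_m$ such that $v_{i-1}v_i\in E_{t_i}$. It occupies $v_0$ at time $t_1$, $v_m$ at time $t_m$, and every other $v_i$ during $[t_i,t_{i+1}]$. It is a \emph{temporal path} if the $v_i$ are distinct. The vertices that a temporal path occupies at a time $t\in[t_1,t_m]$ form a path in $G_t$, its \emph{part at time $t$}.

\problemdef{\TDP}{A temporal graph and a multiset $S$ of pairs $(s_i,z_i)$ with $s_i\ne z_i$.}{Are there temporal paths $P_i$ from $s_i$ to $z_i$, no two of which occupy a common vertex at a common time?}

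\TDW{} is defined in the same way with walks.

\begin{observation}\label{obs}
For $T\le2$, the path and the walk version have the same yes-instances.
\end{observation}
\begin{proof}
If a walk visits $v$ twice, remove the portion in between. The first and the last time of the merged visit are times at which $v$ was already occupied, and no time step lies strictly between them.
\end{proof}

The same shortcut works for a single pair and any $T$. Thus the XP algorithm for walks~\cite{KMMNZ} gives Theorem~\ref{thm:main}(a).

\paragraph{Excluded minors.}
A \emph{vortex} of width $c$ is a graph with distinct \emph{society vertices} $w_1,\dots,w_n$ and a path decomposition of width at most $c$ into $n$ bags, the $i$th of which contains $w_i$. A graph is \emph{$c$-nearly embedded} if it is the union of a graph $G_0$, embedded in a surface of Euler genus at most $c$, and at most $c$ disjoint vortices of width $c$. Each vortex meets $G_0$ exactly in its society vertices. These lie in order on the boundary of a disc, and the interiors of the discs avoid $G_0$ and each other. For fixed $c$, such graphs exclude a fixed clique minor~\cite{JW}.

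We use the structure theorem of Robertson and Seymour~\cite{GM16} in the form given by Diestel et al.~\cite[Theorem~4]{DKMW}. For its algorithmic version see Grohe, Kawarabayashi, and Reed~\cite{GKR}.

\begin{theorem}[\cite{GM16,DKMW,GKR}]\label{thm:structure}
For every graph $H$ there is a constant $c$ such that, given an $H$-minor-free graph, one can compute in polynomial time a rooted tree decomposition $(V_t)$, sets $A_t\subseteq V_t$ of size at most $c$, and for each $t$ a $c$-near embedding of the torso of $V_t$ minus $A_t$, with the following property. For every child $t'$ of $t$ we have $V_t\cap V_{t'}\subseteq A_{t'}$, and $(V_t\cap V_{t'})\setminus A_t$ lies in a bag of a vortex or is a clique of at most three vertices in the embedded part.
\end{theorem}

\section{Hardness for few pairs and few time steps}
We reduce from the following problem.

\problemdef{\textsc{Selection}}{A graph $\Gamma$ and, at each vertex, a partition of the incident edges into \emph{options}.}{Can one option be chosen at each vertex so that no edge is chosen at both ends?}

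A \emph{port} is a vertex together with an incident edge. A \emph{layout} is a linear order of the ports and a partition of $E(\Gamma)$ into non-empty \emph{types} 1 and 2 such that:
\begin{itemize}
\item the ports of each option, and those of each vertex, are consecutive;
\item within each type, the $j$th port from the left and the $j$th from the right belong to the same edge;
\item each end of an edge of type 2 is a \emph{relay}, that is, a vertex with one edge of each type and two singleton options.
\end{itemize}
These layouts are close to the two-track layouts of subdivisions of Dujmovi\'c and Wood~\cite{DW}.

\begin{lemma}\label{lem:layout}
\textsc{Selection} is NP-hard even if a layout is given.
\end{lemma}
\begin{proof}
\textsc{3-Sat} is NP-hard when the incidence graph is given with a plane drawing that has the variables on a line, all-positive clauses on one side, and all-negative clauses on the other~\cite{dBK}. Eliminate pure literals. Give each clause singleton options. Give each variable two options, its positive and its negative occurrences; the chosen one represents the false literal. This is an equivalent plane instance of \textsc{Selection} in which each option is consecutive around its vertex. Subdividing an edge by a vertex with two singleton options preserves the answer.

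Take a polygonal drawing of polynomial size. Bend the edges near each vertex so that all leave upwards, with each option consecutive from left to right. Put all vertices and bends at distinct heights and draw a horizontal line through each. Insert further lines so that, numbered from below, vertices and local minima of edges lie on odd lines, local maxima lie on even lines, and some edge meets at least three lines. Subdivide the edges wherever they meet a line. An edge gets type 1 if its lower end is on an odd line, and type 2 otherwise. Only relays are then incident with edges of type 2.

List the vertices of the odd lines from bottom to top, and within a line from left to right. Append the vertices of the even lines from top to bottom, and within a line from right to left. At a vertex other than a relay, list the ports in the direction used for its line. Each edge has one port in each half of the list. By planarity, the edges of one type appear in opposite orders in the two halves.
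\end{proof}

\paragraph{Tracks.}
Represent the ports by disjoint edges on a horizontal line $\ell$, in the order of the layout. A \emph{selector} for options $O_1,\dots,O_d$ consists of paths $p_1\dots p_d$ and $q_1\dots q_d$ and, for each $i$, a path from $p_i$ to $q_i$ through the ports of $O_i$. Its entrance is $p_1$ and its exit is $q_d$. A selector with two singleton options is a cycle, which we call a \emph{diamond}.

A \emph{track} is a sequence of selectors, each exit joined to the next entrance, with a pendant edge at both ends. A \emph{traversal} is a path in the track between its ends. It contains all ports of at least one option of each selector. Conversely, for any choice of one option per selector, some traversal meets exactly the chosen ports.

Let $Z$ be the track with one selector per vertex of $\Gamma$, from left to right. Draw the edges $p_ip_{i+1}$ and $q_iq_{i+1}$ as semicircles above $\ell$ and everything else on $\ell$. Let $X$ be the track with one diamond for each edge of type 1, through the two ports of that edge, ordered from the outermost edge to the innermost. Draw these diamonds below $\ell$ as thin nested U-shapes, with each entrance joined to the outer ends of the two ports. Then $X$ does not cross itself. Define $Y$ in the same way for type 2. A diamond of $X$ or $Y$ can avoid the ports used in $Z$ unless both of its ports are used. Hence:
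\begin{quote}
$(*)$ The instance is a yes-instance if and only if $Z$, $X$, and $Y$ have traversals such that the first shares no port with the other two.
\end{quote}

We use two operations that preserve maximum degree three and change a track only by subdivision. To \emph{merge} a crossing is to replace it by a short edge common to the two crossing curves. To \emph{thread} a new path through an edge $e$ along a track, subdivide the two edges of the track next to $e$. The new path joins the track at one new vertex, follows it through $e$, and leaves at the other. An edge receives the labels of all tracks and paths that contain it.

\begin{theorem}\label{thm:hard}
\TDP{} is NP-hard on subcubic graphs in each of these cases:
\begin{enumerate}
\item[(i)] $|S|=2$ and $T=3$;
\item[(ii)] $|S|=3$, $T=3$, and there is no $K_8$ minor;
\item[(iii)] $|S|=2$, $T=4$, and there is no $K_h$ minor, for an absolute constant $h$.
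\end{enumerate}
\end{theorem}
\begin{proof}
We reduce from Lemma~\ref{lem:layout}. In all three cases $Z$ has label 1 and runs from $s_1$ to a vertex $w$, while $X$ has label 3 and starts at $w$.

\paragraph{Case (i).}
Ignore the drawing. Append $Y$ to $X$, also with label 3, and let $z_1$ be its last vertex. Thread a path $B$ with label 2 from a new vertex $s_2$ to a new vertex $z_2$ through all ports, along $X$ and $Y$. Necessarily $P_2$ occupies all of $B$ at time 2, so $P_1$ can change from label 1 to label 3 only at $w$. Since $P_1$ is a path, the claim follows from $(*)$.

\paragraph{Construction for (ii).}
Let $z_1$ be the last vertex of $X$. Give $Y$ label 1, and let $s_2,z_2$ be its first and last vertex. Merge the crossings of $X$ and $Y$. Thread a path $B$ with label 2 and new ends $s_3,z_3$, along $X$, through the ports of type 1 and then through the merged crossings. Draw it below $\ell$ without self-crossings, keeping close to $\ell$ while it visits the ports from left to right. Merge its crossings with $X$ and $Y$.

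The remaining crossings are between semicircles. Each point of $\ell$ lies under at most two semicircles, so all crossings lie on the outer face of the drawing. Curticapean and Xia~\cite{CX} proved that replacing each vertex on the outer face of a plane graph by two adjacent twins yields a $K_8$-minor-free graph. Apply this to our drawing with its crossings made into vertices. The result contains a subdivision of our graph, which therefore has no $K_8$ minor.

\paragraph{Correctness for (ii).}
Traversals as in $(*)$, together with $B$, give a solution. Conversely, in any solution $P_3$ occupies $B$ at time 2. Thus $P_1$ consists of an $s_1$--$w$ path $A$ in $G_1=Z\cup Y$ followed by a traversal of $X$, and $P_2$ is a path in $G_1-A$. By $(*)$ it remains to show that $A\subseteq Z$ and $P_2\subseteq Y$.

Consider the $j$th diamond of $Y$ and the two relay diamonds that it meets. Their union is attached to the rest of $G_1$ by one edge at each of three outer vertices $a_L,a,a_R$ and three inner vertices $b_L,b,b_R$, where $a,b\in Y$. Follow $A$ from both of its ends and $P_2$ from $s_2$. We show by induction on $j$ that they arrive by the outer edges at $a_L$, $a_R$, and $a$, respectively. This is clear for $j=1$.

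The path $P_2$ avoids $a_L$ and $a_R$, so it passes through one of its two ports, say the left one. Then $A$ must take the other branch of the left relay to $b_L$, and so $P_2$ continues to $b$. As $A$ avoids $a$ and $b$, its two halves stay in their relays and leave by the inner edges at $b_L$ and $b_R$. Only the inner edge at $b$ remains for $P_2$. This proves the induction step and shows that both paths stay on their tracks.

\paragraph{Construction for (iii).}
Reorder the selectors of $Z$ so that the relays $R_1,\dots,R_m$ come first, from left to right, followed by the others from left to right. Take new edges $e_i,e_i'$ for $i\in[m]$ and use three more tracks.
\begin{itemize}
\item The track $Y'$ has label 1 and starts at $s_2$. The ports of its $i$th diamond are $e_i$ and the type-2 port of $R_i$, the latter traversed in the same direction as in $Z$.
\item The track $Y$ has label 1, is appended to $Y'$, and now uses $e_i'$ in place of the type-2 port of $R_i$. Its crossings with $X$ are merged.
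\item The track $D$ has label 4 and ends at $z_2$. The ports of its $i$th diamond are $e_i$ and $e_i'$.
\end{itemize}
The track $Y'$ and the portion of $Z$ up to the exit $y_1$ of $R_m$ form a planar, ladder-shaped graph $\Lambda$. Let $y_2$ be the last vertex of $Y'$. The outer boundary of $\Lambda$ passes, in this order,
\[
s_1,\quad\text{the type-1 ports of }R_1,\dots,R_m,\quad y_1,\ y_2,\quad e_m,\dots,e_1,\quad s_2 .
\]
Write $<$ for the resulting order on these vertices and the ends of these edges. We add two paths.
\begin{itemize}
\item The path $B$ has label 2 and joins the last vertex of $Y$ to the first vertex of $D$. It is threaded along $X$ through the type-1 ports of the non-relays from left to right, and then through those of the relays, meeting their ends in decreasing order.
\item The path $L$ has label 3 and joins the last vertex of $X$ to $z_1$. It is threaded along $D$ through $e_1',\dots,e_m'$, and then through $e_m,\dots,e_1$, meeting the ends of the latter in increasing order.
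\end{itemize}
Place the $i$th diamonds of $Y'$ and $D$ next to $R_i$, and extend the pendant ends of $X$ and $Y$ to $\ell$, merging any crossings between these two tracks. Outside a thin strip around $\ell$ the graph is plane. Inside the strip, each track and path sweeps along $\ell$ a bounded number of times, so a bounded number of edges crosses each vertical line. The strip is therefore one vortex of bounded width, and the graph excludes a fixed clique minor.

\paragraph{Correctness for (iii).}
$(\Rightarrow)$: Take traversals as in $(*)$. If the traversal of $Z$ uses the type-2 port of $R_i$, use $e_i$ in $Y'$ and $e_i'$ in $D$. Otherwise use that port in $Y'$ and $e_i$ in $D$. Then $P_1$ follows $Z,X,L$ and $P_2$ follows $Y',Y,B,D$. Both are paths, and they are temporally disjoint.

$(\Leftarrow)$: Let $A_i$ be the part of $P_i$ at time 1, let $a_i$ be its last vertex, and let $x_i$ be its last vertex in $\Lambda$. Some edge at $a_i$ has a label greater than 1. Hence either $x_i\in\{y_1,y_2\}$, or $x_i=a_i$ is an end of one of the edges ordered above. Planarity of $\Lambda$ gives $x_1<x_2$.

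First, $P_1$ occupies all of $L$ at time 3. Otherwise it joins $L$ at $a_1$, which is an end of some $e_i$ or $e_i'$. Then $y_2\le x_1<x_2$, so $a_2=x_2$ follows $a_1$ on $L$. No edge at $a_2$ has label 2, so $P_2$ is still there at time 3 and collides with $P_1$.

Hence the part of $P_2$ at time 4 starts outside $L$, and so at the first vertex of $D$. Its part at time 2 is therefore the final portion of $B$ starting at $a_2$. If $a_2$ is not the first vertex of $B$, then $x_1<x_2\le y_1$. In that case $a_1=x_1$ follows $a_2$ on $B$, and the paths collide at time 2. Thus $P_2$ occupies all of $B$, and $x_2=y_2$. It follows that $a_1\in Z\setminus B$, so $a_1=w$.

Between $R_i$ and $R_{i+1}$ the ladder has a cut of two edges. Both $A_1$ and $A_2$ cross it, and by planarity $A_1$ uses the edge of $Z$. Each path thus holds the entrances and exits of its own diamonds, and neither can leave its track. So all five tracks are traversed. If $A_1$ uses the type-2 port of $R_i$, then $P_2$ uses $e_i$ in $Y'$, hence $e_i'$ in $D$, and hence avoids $e_i'$ in $Y$. Also, $P_1$ uses no port in both $Z$ and $X$. Now $(*)$ applies.
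\end{proof}

Further pairs and time steps can be added on isolated edges, so Theorem~\ref{thm:hard} gives all hardness claims of Theorem~\ref{thm:main}. We next show that the running time in Theorem~\ref{thm:main}(a) presumably needs $k$ in the exponent.

\begin{theorem}\label{thm:w1}
\TDP{} and \TDW{} are W[1]-hard with respect to $|S|$ on planar graphs with $T=2$. One may additionally require either that the graph is subcubic or that every edge has exactly one label.
\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Clique}~\cite{FHRV}, with each color class numbered by $[n]$. Take a \emph{left} variable for each color, ranging over its vertices, and a \emph{right} variable for each pair of colors, ranging over the edges between them. The condition that an edge has a given end is an equality of numbers. It can be written as two inequalities $f(x)\ge g(y)$, where $x$ is left, $y$ is right, and $f,g$ take values in $[n]$.

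\paragraph{Construction.}
A variable that occurs in $d$ inequalities gets $r=d+2$ agents and a \emph{comb} with label 1. The comb has $r$ vertical rails, whose top ends are the sources. The rails are crossed by horizontal teeth, with one block of $r$ teeth for each value of the variable. The combs lie in disjoint horizontal bands. Left variables have their rails on the far left, right variables on the far right, and all teeth point to the center. Agents are numbered starting at the rail nearest the center, and teeth from the top.

Just beyond the rails, a path with label 2, the \emph{lock}, crosses the teeth. It passes each block downwards, upwards, and downwards again before moving to the next block. Its top end is the sink of agent $r$ and its bottom end is the sink of agent 1. The first and last tooth of each block end just after the lock.

Assign agents $2,\dots,r-1$ to the $d$ inequalities. Each inequality $f(x)\ge g(y)$ gets a \emph{gauge} in its own central vertical band. This is a path with label 2 that snakes from left to right through $2n$ columns of full height. Its right end is the sink of the assigned agent $i$ of $x$, and its left end is the sink of the assigned agent $j$ of $y$. In the block of a value $\alpha$ of $x$, tooth $i$ ends just after crossing column $2f(\alpha)$ of this gauge. In the block of a value $\beta$ of $y$, tooth $j$ comes from the right and ends just after crossing column $2g(\beta)-1$.

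Turn all crossings into vertices to obtain one label per edge, or merge them all to obtain a subcubic graph. The number of agents is quadratic in the number of colors.

\paragraph{Correctness.}
By Observation~\ref{obs} it suffices to consider paths. Each agent moves in its comb to a tooth, waits at a crossing with its own lock or gauge, and follows that path to its sink. In a comb, disjoint paths to given points of the teeth beyond the rails exist if and only if the teeth of agents $1,\dots,r$ are strictly increasing. Necessity follows from planarity, and nested L-shaped paths show sufficiency.

On the lock, agent $r$ must wait before agent 1, so its block is not below that of agent 1. Hence all $r$ agents use one block, and agent $i$ uses its $i$th tooth. Every block is possible: agent $r$ waits on the first downward pass and agent 1 on the second. Finally, the two agents of a gauge can be routed if and only if the agent of $y$ can wait before the agent of $x$. This means $2g(\beta)-1\le2f(\alpha)$, that is, $g(\beta)\le f(\alpha)$.
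\end{proof}

\section{Two pairs and three time steps on minor-free graphs}
In this section we complete the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:alg}
For every graph $H$, \TDP{} with $|S|=2$ and $T=3$ is polynomial-time solvable on $H$-minor-free graphs.
\end{theorem}

We reduce to the following static problem (Lemma~\ref{lem:reduce}) and then solve it (Lemma~\ref{lem:joins}).

\problemdef{\RBJ}{A graph, edge sets $E_\rd,E_\bl$, and terminal sets $O_\rd,O_\bl$.}{Are there $J_\rd\subseteq E_\rd$ and $J_\bl\subseteq E_\bl$ without a common vertex whose sets of odd-degree vertices are $O_\rd$ and $O_\bl$, respectively?}

\subsection{Reduction to two colors}
We would like to give one color to the part of $P_2$ at time 1 and the part of $P_1$ at time 3. A parity condition cannot tell these two apart if they meet. We show that one portion of $P_2$ can be computed in advance, and that the rest lies in a computable zone which that part of $P_1$ avoids.

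Fix a static graph $G$, a set $\Omega\subseteq V(G)$, and distinct vertices $s,s',e\notin\Omega$. A \emph{linkage} is a pair $(A,A')$ of disjoint paths, $A$ from $s$ to $e$ and $A'$ from $s'$ to $\Omega$. Consider vertex sets $D\ni e$ and $F\subseteq V(G)\setminus\Omega$, a vertex $x\neq s$, and vertices $f,f'\in D\cap F$. A \emph{completion} of $(D,F,x,f,f')$ consists of an $s$--$x$ path $X$ in $G-D$ and an $f$--$f'$ path $Y$ in $G[F]$ disjoint from $X$. We allow $F=\emptyset$, in which case $f$, $f'$, and $Y$ are omitted. The tuple is a \emph{plan} if for every completion there is a linkage $(A,A')$ with $A\cap\Omega\subseteq X$.

\begin{lemma}\label{lem:plans}
One can compute in polynomial time a list of plans with the following property. Let $(A,A')$ be a linkage such that $A'$ meets $\Omega$ only in its last vertex and $A$ meets $\Omega$, for the last time in $\alpha$. Let $e\in U\subseteq V(G)\setminus\Omega$. Suppose that there are no two disjoint paths of which one runs from $s$ to $U$ and meets $\Omega$ only in $A\setminus\{\alpha\}$, and the other runs from $s'$ to $\Omega$. Then some listed plan has $F\cap U=\emptyset$ and a completion with $X\subseteq A$ and $Y\subseteq A'$.
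\end{lemma}

We use the two paths theorem~\cite{Sey,Tho} in Thomassen's form. If a graph has no disjoint $s$--$u$ and $s'$--$\omega$ paths, then it is a spanning subgraph of a \emph{web}. A web arises from a plane graph, its \emph{rib}, with outer cycle $s\,s'\,u\,\omega$, in which all inner faces are triangles and all triangles are faces. For each triangle one adds a possibly empty clique, its \emph{cell}, joined completely to the three corners.

We call the vertices of the rib \emph{nodes}. A path between nodes splits at its nodes into \emph{segments}, each of which is an edge or has its interior in one cell. Its sequence of nodes is a path in the rib, its \emph{trace}. As a triangle has only three corners, two segments that meet have a common end. Hence paths between nodes that share no node are disjoint.

\begin{proof}[Proof of Lemma~\ref{lem:plans}]
Let $Q$ be the component of $G-\Omega$ containing $s'$. For a path $P$ in $Q$, let $M(P)$ be the set of vertices joined to $\Omega$ in $G-P$. A vertex of $P$ is \emph{exposed} if it has a neighbor in $M(P)$.

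\paragraph{Construction.}
For each $r\in Q$ we compute an $s'$--$r$ path $P_r$ in $Q$ such that
\begin{equation}\label{eq:exposed}
\text{every $s'$--$r$ walk avoiding $M(P_r)$ contains all exposed vertices of $P_r$.}
\end{equation}
This is the usual exchange argument for non-separating paths. Start with any path. While some $s'$--$r$ path avoids $M(P_r)$ and an exposed vertex, switch to it. Each switch enlarges $M(P_r)$.

Let $\mathcal F$ consist of the empty set, the components of $G-\Omega-P_r$ for $r\in Q$, and the components of $G-\Omega-N$ for $|N|\le3$. For all $r\in Q$, $a\in\Omega$, $x\ne s$, and $F_1,F_2\in\mathcal F$, list the following.
\begin{enumerate}
\item[(I)] Put $F=F_1\cup F_2$. If $e\notin F\cup P_r$, then for all $f,f'\in F$ such that $rf$, $f'a$, and $xe$ are edges, list $(P_r\cup\{f,f',a,e\},F,x,f,f')$.
\item[(II)] If $P_r$ avoids $F_2\cup\{x,e\}$ and $G[F_2\cup\{r,a,x,e\}]$ has disjoint $r$--$a$ and $x$--$e$ paths, list the tuple with this $x$, with $D=P_r\cup F_2\cup\{a,e\}$, and with $F=\emptyset$.
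\end{enumerate}
These are plans. In (I), extend $X$ by $e$ and take the second path in $P_r\cup Y\cup\{a\}$. In (II), extend $X$ and $P_r$ by the two given paths.

\paragraph{Correctness.}
Let $a$ be the last vertex of $A'$. Let $A^-$ be the portion of $A$ up to and including $\alpha$, and $A^+$ the rest. Form $G^*$ by identifying all vertices of $\Omega$ outside $A\setminus\{\alpha\}$ into one vertex $\omega$, joining $\omega$ to the other vertices of $\Omega$, and adding a vertex $u$ adjacent to $U$. Both $a$ and $\alpha$ become $\omega$. By assumption, $G^*$ has no disjoint $s$--$u$ and $s'$--$\omega$ paths. Enlarging $U$ only strengthens the conclusion, so let $U$ be maximal with this property. Take a web containing $G^*$.

The neighbors of $u$ in the rib form a path $\ell_0=s',\ell_1,\dots,\omega$, the \emph{link}. It is induced because all triangles are faces. Every vertex of $U$ is a link node or lies in the cell of a triangle at $u$. Let $q=\ell_m$ be the last link node in $Q$. For a rib path $W$ that avoids $u$ and $\omega$ and runs from $s'$ to $\ell_i$, let $\Delta(W)$ be the closed disc bounded by $W$ and the edges $us'$ and $u\ell_i$. For $i=0$ it is just the edge $us'$. It contains $\ell_0,\dots,\ell_i$ and the triangles $u\ell_{j-1}\ell_j$ with $j\le i$, and it does not contain $\omega$. Call a rib edge \emph{real} if it is the trace of a segment in $Q$.

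\medskip\noindent\emph{Step 1: The edges $\ell_{j-1}\ell_j$ with $j\le m$ are real.}
Assume $m\ge1$ and choose an $s'$--$q$ path $W$ of real edges with $\Delta(W)$ minimal. The remaining vertices of $\Omega$ are adjacent to $\omega$. So none of them is a node in the interior of $\Delta(W)$ or lies in the cell of a triangle inside $\Delta(W)$. Consequently, if the trace of a path of $G^*-u$ runs through this interior from one node of $W$ to another, then that portion is real. This would contradict minimality.

Suppose that a node $y$ of $W$ is not in $U$. By maximality of $U$, the graph $G^*-u$ has disjoint $s$--$y$ and $s'$--$\omega$ paths. By the above, their traces avoid the interior of $\Delta(W)$. Extending the first through this interior to $u$ gives disjoint curves that join opposite vertices of the outer cycle inside it, which is impossible. So all nodes of $W$ are link nodes. Since the link is induced, $W=\ell_0\dots\ell_m$.

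\medskip\noindent\emph{Step 2: For $r=\ell_i$ with $i\le m$, there is a walk $W_r$ in $Q$ that avoids $M(P_r)$ and consists of one segment for each edge of $\ell_0\dots\ell_i$.}
This is trivial for $i=0$. Otherwise let $\Delta$ be the disc of the trace of $P_r$. The vertices of $M(P_r)$ are joined to $\omega$ in $G^*-u-P_r$. So none is a node in $\Delta$ or lies in the cell of a triangle inside $\Delta$. If $\ell_{j-1}\ell_j$ belongs to the trace of $P_r$, use the corresponding segment of $P_r$. Otherwise both triangles at this edge lie inside $\Delta$, and any segment from Step 1 will do.

\medskip
Walking along a path from $\Omega$, the first vertex met on $P_r$ is exposed. Therefore \eqref{eq:exposed} and Step 2 give
\begin{equation}\label{eq:avoid}
\text{a path of $G$ that meets $\Omega$ and avoids $W_r$ also avoids $P_r$.}
\end{equation}
From now on let $r=\ell_i$ be the last link node on $A'-a$. It lies in $Q$, so $i\le m$.

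\medskip\noindent\emph{Step 3: $A$ avoids $P_r$.}
In $G^*$, the path $A^-$ runs from $s$ to $\omega$, and $A^+$ is the interior of an $\omega$--$u$ path. Both avoid the portion of $A'$ from $s'$ to $r$. So, apart from $u$, they have no node in the disc of the trace of that portion. In particular they contain none of $\ell_0,\dots,\ell_i$, and thus avoid $W_r$. Now apply \eqref{eq:avoid}.

\medskip\noindent\emph{Step 4: Choosing the plan.}
Let $K$ be the portion of $A'$ strictly between $r$ and $a$. Let $C_0$ be the cell of the triangle at the outer edge $u\omega$.

Suppose first that $K\subseteq C_0$. Let $F_2$ be the component of $G-\Omega-r$ containing $K$, or the empty set if $K$ is empty. If $K\neq\emptyset$, the corners of $C_0$ are $r,u,\omega$. Hence $F_2\subseteq C_0$, and both $P_r$ and $A^-$ avoid $F_2$, since each contains only one of the corners. The path $A^+$ lies in $G-\Omega-r$, so it lies inside $F_2$ or avoids it. Put $x=\alpha$ in the first case, and let $x$ be the predecessor of $e$ on $A$ in the second. The plan of type (II) is then listed, and the portion of $A$ up to $x$ completes it.

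Now suppose that $K\not\subseteq C_0$. The only link nodes on $A'$ from $r$ onwards are $r$ and $\omega$, so no segment of this portion uses the cell of a triangle at $u$. If its first segment has inner vertices, let $N$ be the set of corners of their triangle other than $\omega$, and let $F_2$ be the component of $G-\Omega-N$ containing them. Otherwise put $F_2=\emptyset$. In both cases $F_2\cap U=\emptyset$.

If $K$ has no node, put $F_1=\emptyset$. Otherwise let $K'$ be the portion of $A'$ from the first node of $K$ to $a$. It shares no node with $W_q$, so it avoids $W_q$ and, by \eqref{eq:avoid}, also $P_q$. Let $F_1$ be the component of $G-\Omega-P_q$ containing $K'-a$. Then $F_1\subseteq Q\cap M(P_q)$, so $F_1$ contains no link node, by Step 2 and the choice of $q$. As $F_1$ is connected and contains a node, it cannot enter the cell of a triangle at $u$. Hence $F_1\cap U=\emptyset$.

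Thus $F=F_1\cup F_2$ contains $K$ and avoids $U$, and in particular $e$. The paths $X=A-e$ and $Y=K$ complete a plan of type (I).
\end{proof}

\begin{lemma}\label{lem:reduce}
An instance of \TDP{} with $|S|=2$ and $T=3$ can be decided in polynomial time using an oracle for \RBJ{} with at most eight terminals. All queries concern subgraphs of the underlying graph with pendant paths attached.
\end{lemma}
\begin{proof}
Guess the departure time $d_i$ and the arrival time $d_i'$ of $P_i$. Replace $s_i$ by a new source, joined to it by two edges with labels $1,d_i$. Replace $z_i$ by a new sink, reached from it by two edges with labels $d_i',3$. A solution of the new instance restricts to one of the old, and a solution with the guessed times extends. So we may assume that both paths have parts at all three times.

A \emph{routing} consists of disjoint \emph{middle paths} $B_1,B_2$ in $G_2$, disjoint paths $A_1,A_2$ in $G_1$, and disjoint paths $C_1,C_2$ in $G_3$. Here $A_i$ runs from $s_i$ to $B_i$, and $C_i$ runs from $z_i$ to $B_i$. The routing is \emph{safe} if
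\[
A_1\cap C_1\cap B_2=A_2\cap C_2\cap B_1=\emptyset .
\]
A safe routing yields a solution. If $A_i$ meets $C_i$, agent $i$ follows $A_i$ to the first common vertex, waits, and follows $C_i$ to $z_i$. Otherwise it uses $A_i$ and $C_i$ up to their first vertices on $B_i$, and the subpath of $B_i$ between these. The algorithm accepts only when a safe routing exists. So assume that there is a solution; we show that suitable guesses lead to acceptance.

\paragraph{Choosing a routing.}
Guess the ends of the two parts at time 2 and compute disjoint paths in $G_2$ with these ends. There is a routing with these two middle paths, in some order, that satisfies $A_i\cap C_i\subseteq B_i$ for both $i$. Choose one of minimum total length. Then $A_i$ and $C_i$ meet $B_i$ only in their last vertices. If all four of these paths also met the other middle path, we could cut them there and exchange the middle paths, obtaining a shorter such routing. So, after possibly exchanging the agents and reversing time, $A_2\cap B_1=\emptyset$.

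Put $\Omega=V(B_2)$. Call a routing \emph{tame} if its second middle path is $B_2$, its first middle path is $B_1$ or a single vertex, $A_2$ avoids its first middle path, and $A_1\cap C_1\cap\Omega=\emptyset$. Tame routings exist and are safe. Choose one that minimizes $|(A_1\cup C_1)\cap\Omega|$ and then the total length. Again $A_i$ and $C_i$ meet their middle path only in their last vertices. Moreover, $A_1$ and $C_1$ can share only a common last vertex, since any common vertex can serve as the first middle path.

Guess the first middle path, now called $B_1$, and the last vertices $e_1$ of $A_1$ and $e_3$ of $C_1$. Delete from $G_1$ all edges at $B_1\setminus\{e_1\}$. The paths $A_1,A_2$ survive, and any path from $s_2$ that avoids $e_1$ now avoids $B_1$.

Two cases need only disjoint paths in single layers. If $A_1$ avoids $\Omega$, guess the last vertices of $A_2$ and $C_2$. Delete from $G_1$ all vertices of $\Omega$ except the last vertex of $A_2$, and compute disjoint paths with the known ends in $G_1$ and in $G_3$. The result is safe. The case that $C_1$ avoids $\Omega$ is analogous. If $A_2$ and $C_2$ share a vertex $v$, guess it and make it the second middle path. Any disjoint paths to $e_1,v$ in $G_1$ and to $e_3,v$ in $G_3$ then give a safe routing. So assume that $A_1$ and $C_1$ both meet $\Omega$ and that $A_2\cap C_2=\emptyset$.

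\paragraph{Construction.}
Apply Lemma~\ref{lem:plans} to $(A_1,A_2)$ in $G_1$ with $U_1=(C_1\setminus\Omega)\cup\{e_1\}$, and to $(C_1,C_2)$ in $G_3$ with $U_3=(A_1\setminus\Omega)\cup\{e_3\}$. To check the hypothesis in $G_1$, suppose that the two forbidden paths exist and use them as $A_1,A_2$. If the first ends at a vertex $v\ne e_1$, cut $C_1$ at $v$ and make $v$ the first middle path. We obtain a tame routing with fewer vertices of $\Omega$ on $A_1\cup C_1$, a contradiction. The argument for $G_3$ is the same.

Guess the resulting plans $(D_t,F_t,x_t,f_t,f_t')$ for $t\in\{1,3\}$. For the correct guess, $F_3$ avoids $A_1$ and $F_1$ avoids $C_1$. So we may insist that $s_1,x_1\notin F_3$ and $z_1,x_3\notin F_1$. Query the instance
\begin{align*}
E_\rd&=E(G_1-D_1-F_3)\cup E(G_3[F_3]),& O_\rd&=\{s_1,x_1\}\cup(\{f_3\}\mathbin\triangle\{f_3'\}),\\
E_\bl&=E(G_3-D_3-F_1)\cup E(G_1[F_1]),& O_\bl&=\{z_1,x_3\}\cup(\{f_1\}\mathbin\triangle\{f_1'\}),
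\end{align*}
and accept if the answer is yes.

\paragraph{Correctness.}
For the correct guess, let $(X_t,Y_t)$ be the completions from Lemma~\ref{lem:plans}. Then $X_1\cup Y_3\subseteq(A_1-e_1)\cup C_2$ and $X_3\cup Y_1\subseteq(C_1-e_3)\cup A_2$ are disjoint, and their edges solve the query.

Conversely, suppose that some query has a solution. The two subgraphs defining $E_\rd$ are vertex-disjoint. By parity, $J_\rd$ contains an $s_1$--$x_1$ path $X_1$ in the first and an $f_3$--$f_3'$ path $Y_3$ in the second. Likewise $J_\bl$ yields $X_3$ and $Y_1$. Each $(X_t,Y_t)$ is a completion; if $Y_t$ is a single vertex, disjointness follows from $f_t\in D_t$. The plans now provide linkages in $G_1$ and $G_3$ whose first paths have no common vertex in $\Omega$, because $X_1\cap X_3=\emptyset$. With $B_1$ and $B_2$ they form a safe routing.
\end{proof}

\subsection{Median constraints on a surface}
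A \emph{binary constraint system} has variables with explicitly listed, linearly ordered domains, and a relation on each edge of a \emph{constraint graph}. A relation is \emph{median-closed} if it contains the coordinatewise median of any three of its pairs. Restricting domains preserves this property. Systems with only median-closed relations are polynomial-time solvable~\cite{JCC}. On a surface, we can allow arbitrary relations near one vertex.

\begin{lemma}\label{lem:median}
For fixed $g$, a binary constraint system can be decided in polynomial time if its constraint graph has Euler genus at most $g$ and every relation that is not median-closed has both variables within distance two of a given vertex $o$.
\end{lemma}
\begin{proof}
We may assume that the constraint graph $R$ is connected, since components without $o$ are covered by~\cite{JCC}. Let $I$ be the set of variables within distance two of $o$. The \emph{relaxed} system has full relations on all edges inside $I$. Delete all values that occur in no relaxed solution. Fix a relaxed solution $\varphi_0$, or reject if there is none.

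\paragraph{Implications.}
For values $a,a'$ of $x$, write $a\preceq a'$ if $a$ lies weakly between $\varphi_0(x)$ and $a'$. Consider an edge $yx$ and allowed pairs $(b,a)$ and $(b',a')$ with $b\preceq b'$. Their median with $(\varphi_0(y),\varphi_0(x))$ is an allowed pair $(b,a'')$ with $a''\preceq a$ and $a''\preceq a'$. It follows that each $b$ has a $\preceq$-least compatible value $\pi_{yx}(b)$, and that $\pi_{yx}$ is monotone.

Form a digraph on the $N$ \emph{literals} $(x,a)$. It has the arcs $(y,b)\to(x,\pi_{yx}(b))$ and the \emph{downward} arcs $(y,b')\to(y,b)$ for $b\prec b'$. For any relaxed solution $\chi$, no arc leaves the set $\{(x,a):a\preceq\chi(x)\}$. Every value occurs in some $\chi$, so $(y,b)$ cannot reach $(y,b')$ if $b\prec b'$.

Let $\rho(\lambda)$ be the number of literals that reach the literal $\lambda$. Then $\rho$ never decreases along an arc and strictly increases along downward arcs. Number the arcs, and give the $j$th arc, with tail $\lambda$, the weight $(2N)^{\rho(\lambda)}+2^{-j}$. Lightest paths are unique and computable in polynomial time.

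\paragraph{A solution with short descriptions.}
Let $\chi$ solve the original system. Call the literals $(x,\chi(x))$ with $x\in I$ \emph{sources}. Let $\varphi(x)$ be the $\preceq$-largest $a$ such that $(x,a)$ is reachable from a source. It exists because $R$ is connected and all reachable values lie in the chain below $\chi(x)$. We have $\varphi=\chi$ on $I$. For each edge $yx$, the pair $(\varphi(y),\varphi(x))$ is the median of
\[
(\varphi(y),\pi_{yx}(\varphi(y))),\qquad(\pi_{xy}(\varphi(x)),\varphi(x)),\qquad(\chi(y),\chi(x)).
\]
Hence $\varphi$ also solves the original system.

For $x\notin I$, consider the lightest path from the sources to $(x,\varphi(x))$. Its last arc is not downward, so it has a tail $(y,b)$ with $y\ne x$. We claim that $b=\varphi(y)$. Otherwise $b\prec\varphi(y)$, and monotonicity and the definition of $\varphi$ give $\pi_{yx}(\varphi(y))=\varphi(x)$. Put $\rho_0=\rho(y,\varphi(y))$. Going through $(y,\varphi(y))$ then costs less than $N(2N)^{\rho_0}+1\le(2N)^{\rho_0+1}$. This is less than the weight of the single arc from $(y,b)$, a contradiction.

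Make $y$ the parent of $x$. Distances from the sources decrease towards parents. Together with a breadth-first tree on $I$, we thus obtain a spanning tree of $R$ rooted at $o$. Every root path, with the values of $\varphi$ on it, consists of at most three literals on $I$ followed by a lightest path. It is therefore determined by at most four literals.

For every rooted spanning tree of a connected graph of Euler genus at most $g$, the vertices can be partitioned into unions of at most $\max\{2g,3\}$ subpaths of root paths so that the quotient graph has treewidth at most three~\cite{DHHW}; the idea goes back to Eppstein~\cite{Epp}. Take the resulting tree decomposition of $R$ and add to each bag all ancestors of its vertices. This is again a tree decomposition, because the descendants of any vertex form a connected set. Each bag is now a union of at most $4\max\{2g,3\}$ root paths. We can therefore compute a polynomial-size family of partial assignments, the \emph{candidates}, that contains the restriction of $\varphi$ to every bag. We discard candidates that violate a constraint.

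\paragraph{Dynamic program.}
Let $\beta$ be a candidate with domain $V_\beta$, and let $C$ be a component of $R-V_\beta$. Define $(\beta,C)$ to be \emph{good} if there is a candidate $\gamma$ such that
\begin{itemize}
\item $V_\gamma$ meets $C$ and contains the neighborhood of $C$, on which $\gamma$ agrees with $\beta$; and
\item $(\gamma,C')$ is good for every component $C'\subseteq C$ of $R-V_\gamma$.
\end{itemize}
These values can be computed in polynomial time in order of $|C|$. We accept if some candidate is good with all of its components.

By induction, if $(\beta,C)$ is good then $\beta$ extends to $C$ satisfying all constraints that meet $C$. So acceptance is correct. Conversely, let $\beta$ be the restriction of $\varphi$ to a bag. Among the bags meeting $C$, the one nearest to that bag contains the neighborhood of $C$. Taking it for $\gamma$ shows inductively that $(\beta,C)$ is good.
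\end{proof}

\subsection{Two colors on minor-free graphs}
\begin{lemma}\label{lem:joins}
For every graph $H$ and every fixed number of terminals, \RBJ{} is polynomial-time solvable on $H$-minor-free graphs.
\end{lemma}
\begin{proof}
Equivalently, we look for a red-blue coloring of all vertices and an edge set $J$. The terminals in $O_\rd$ must be red and those in $O_\bl$ blue. Every edge of $J$ must have two ends of one color $c$ and lie in $E_c$. The vertices of odd degree in $J$ must be exactly the terminals. Below, \emph{bounded} means bounded in terms of $H$ and the number of terminals.

\paragraph{Reduction to one torso.}
Apply Theorem~\ref{thm:structure}, add the terminals to all sets $V_t$ and $A_t$, and assign each edge to one bag containing it. Let $\sigma_t\subseteq A_t$ be the intersection of $V_t$ with its parent bag, or the set of terminals if $t$ is the root. We compute a table for each $t$, from the leaves upwards. For each coloring of $\sigma_t$ and each $O\subseteq\sigma_t$, it records whether the coloring extends over the subtree at $t$ so that the edges assigned there contain an admissible $J$ with odd-degree set $O$. The table of the root gives the answer.

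Fix an entry. A minimal $J$ is a forest whose leaves lie in $O$, so its degrees are at most $|O|$. Thus a bounded number of its edges meet $A_t$. Guess the colors on $A_t$, those of these edges that are assigned to $t$ together with their colors, and the children whose subtrees contain the others together with their table entries. Check that the guesses are consistent and give the right parities on $A_t$. Then remove $A_t$ and these children. In what remains, a bounded number of vertices have a prescribed color or need odd degree.

Consider a remaining child $t'$ for which $\sigma_{t'}\setminus A_t$ is a clique of at most three vertices in the embedded part. For vertices $x,y$ of this clique and a color $c$, add an edge $xy$ to $E_c$ if the child's subtree has an $x$--$y$ path in $E_c$ without inner vertices in $\sigma_{t'}$. Then remove the child. This is an equivalence. The portion of $J$ in the subtree has no or two odd vertices, so it can be replaced by at most two new edges. Conversely, any two used new edges of one child share an end and hence have the same color. We can give that color to all inner vertices of the subtree and take the symmetric difference of the corresponding paths.

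Let $G_0$ now consist of the vertices of the embedded part and its edges in $E_\rd\cup E_\bl$ that are assigned to $t$ or new. Subdivide each edge by a vertex that may take only the colors allowed for that edge. All color restrictions in $G_0$ are then on vertices. Make each vertex outside the vortices that needs odd degree into a vortex of its own. The number $p$ of vortices and the Euler genus $g$ are bounded. If $p=0$, no further edges are needed, so assume $p\ge1$.

In the disc of the $j$th vortex place a vertex $o_j$ and join it to the society vertices by \emph{stubs}. Label every edge and stub with $1$, $\rd$, or $\bl$, where $1$ means unused. Given a coloring, the labeling is \emph{valid} if at each vertex of $G_0$, of color $c$ say, all labels lie in $\{1,c\}$ and an even number of them equal $c$. A stub thus records the parity of the degree of its society vertex in $G_0$.

Each vortex, with the children attached to its bags, must supply the missing parities. This is checked by a nondeterministic automaton that reads the colors of the society vertices and the labels of their stubs in order. Its state between two bags consists of the colors and current degree parities on their intersection. The transitions at each position are computable in polynomial time by going through the edges and child tables belonging to that bag. It remains to find a coloring and a valid labeling accepted by all $p$ automata.

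\paragraph{Potentials.}
Let $\mathbb D=\langle\rd,\bl\mid\rd^2=\bl^2=1\rangle$. Its Cayley graph, with edges $\{y,y\rd\}$ and $\{y,y\bl\}$, is a two-way infinite path whose edges alternate in color. Left multiplications are color-preserving isometries of this path.

Consider the dual of $G_0$ with its stubs; the faces need not be discs. A \emph{twist} $\psi$ assigns an element of $\mathbb D$ to each directed dual edge, such that reversal gives the inverse and the product around each vertex of $G_0$ is 1. Fix a rooted spanning tree of the dual, and let $n$ be the number of faces. For a valid labeling $\lambda$, let $f(F)$ be the product of the labels on the tree path from the root to the face $F$. If a dual edge crosses $e$ from $F$ to $F'$, put
\begin{equation}\label{eq:twist}
\psi(F\to F')=f(F)\,\lambda(e)\,f(F')^{-1}.
\end{equation}
This is a twist. It is trivial on the tree, and its values have length at most $2n+1$.

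We can enumerate all twists with these two properties. The edges not dual to tree edges form a subgraph whose complement in the surface is connected, so its cycle rank is at most $g$. Removing at most $g+p$ of them leaves a forest with at most one $o_j$ in each component. The values on the removed edges determine all others, by the product conditions applied from the leaves inwards. Since $\mathbb D$ has only $O(n)$ elements of length at most $2n+1$, there are $O(n)^{g+p}$ choices. Guess $\psi$.

\paragraph{The constraint system.}
Take a variable $f(F)\in\mathbb D$ of length at most $n$ for each face. For each $v\in G_0$ take a variable $\varepsilon(v)$ ranging over the Cayley edges whose color is allowed at $v$. Walk once around $v$, passing the faces $F_0,\dots,F_d=F_0$, and let $\theta_i$ be the product of $\psi$ over the first $i$ steps. Thus $\theta_0=\theta_d=1$. Impose
\begin{equation}\label{eq:corner}
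\theta_if(F_i)\in\varepsilon(v)\qquad(0\le i<d).
\end{equation}
Only polynomially many values of $\varepsilon(v)$ are relevant.

Given a solution, color $v$ like $\varepsilon(v)$ and define $\lambda$ by \eqref{eq:twist}. The $i$th label at $v$ equals $(\theta_{i-1}f(F_{i-1}))^{-1}\theta_if(F_i)$. By \eqref{eq:corner} it is 1 or the color of $v$, and the product of these labels is 1. So $\lambda$ is valid. Conversely, take a valid labeling with twist $\psi$ and the function $f$ defined from it. If $v$ has color $c$, then \eqref{eq:corner} holds with $\varepsilon(v)=\{f(F_0),f(F_0)c\}$.

Identify $\mathbb D$ with $\mathbb Z$ and the Cayley edges with their midpoints. Then \eqref{eq:corner} has the form $|\pm f+b-\varepsilon|\le\frac12$ for an integer $b$. It is median-closed, because the median commutes with isometries and moves by at most $\frac12$ if each argument does.

Finally, take a variable for each stub. Its value consists of values for the society vertex and the two adjacent faces, and a transition of the automaton that reads the resulting color and label. Binary constraints require agreement with these three variables and matching states at consecutive stubs. Domain restrictions enforce the initial and final states. Regard each $o_j$ as a variable with one value, adjacent to its stub variables.

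The constraint graph embeds in the surface: face variables lie in their faces, stub variables lie on their stubs, and consecutive stubs are joined close to $o_j$. Identify $o_1,\dots,o_p$ into one vertex $o$. This raises the Euler genus by at most $2p$. Every relation other than \eqref{eq:corner} involves a stub variable, so both of its variables are within distance two of $o$. Lemma~\ref{lem:median} decides the system.

\paragraph{Running time.}
Each table has bounded size. For each entry we make polynomially many guesses and solve a constraint system of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $H$ is a clique on at least five vertices. Attaching pendant paths then creates no $H$ minor, so Lemma~\ref{lem:joins} answers the queries of Lemma~\ref{lem:reduce}.
\end{proof}

\section{Conclusion}
Unless $\mathrm P=\mathrm{NP}$, two pairs and three time steps form the only NP-hard combination for which every excluded minor makes \TDP{} tractable. Two questions remain open. First, the exponent of our algorithm depends on the excluded minor, and we do not know whether this can be avoided. Second, for two pairs and at least four time steps we did not determine the smallest $h$ for which the problem is NP-hard on $K_h$-minor-free graphs.

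\begin{thebibliography}{99}\small
\bibitem{dBK} M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. \emph{Int. J. Comput. Geom. Appl.} 22, 2012.
\bibitem{CX} R. Curticapean and M. Xia. Parameterizing the permanent: Hardness for fixed excluded minors. In \emph{Proc. SOSA}, 2022.
\bibitem{DKMW} R. Diestel, K. Kawarabayashi, T. M\"uller, and P. Wollan. On the excluded minor structure theorem for graphs of large tree-width. \emph{J. Combin. Theory Ser. B} 102, 2012. arXiv:0910.0946.
\bibitem{DHHW} M. Distel, R. Hickingbotham, T. Huynh, and D. R. Wood. Improved product structure for graphs on surfaces. \emph{Discrete Math. Theor. Comput. Sci.} 24, 2022. arXiv:2112.10025.
\bibitem{DELS} M. D\"oring, J. Enright, L. Larios-Jones, and G. Skretas. FO and MSO model checking on temporal graphs. arXiv:2602.14592, 2026.
\bibitem{DW} V. Dujmovi\'c and D. R. Wood. Stacks, queues and tracks: Layouts of graph subdivisions. \emph{Discrete Math. Theor. Comput. Sci.} 7, 2005.
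\bibitem{Epp} D. Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27, 2000.
\bibitem{FHRV} M. R. Fellows, D. Hermelin, F. Rosamond, and S. Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoret. Comput. Sci.} 410, 2009.
\bibitem{GKR} M. Grohe, K. Kawarabayashi, and B. Reed. A simple algorithm for the graph minor decomposition: Logic meets structural graph theory. In \emph{Proc. SODA}, 2013.
\bibitem{ILMS} A. Ibiapina, R. Lopes, A. Marino, and A. Silva. Menger's theorem for temporal paths (not walks). arXiv:2206.15251.
\bibitem{JCC} P. Jeavons, D. Cohen, and M. C. Cooper. Constraints, consistency and closure. \emph{Artificial Intelligence} 101, 1998.
\bibitem{JW} G. Joret and D. R. Wood. Complete graph minors and the graph minor structure theorem. \emph{J. Combin. Theory Ser. B} 103, 2013.
\bibitem{KMMNZ} N. Klobas, G. B. Mertzios, H. Molter, R. Niedermeier, and P. Zschoche. Interference-free walks in time: Temporally disjoint paths. \emph{Auton. Agents Multi-Agent Syst.} 37, 2023. arXiv:2105.08335.
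\bibitem{KMZ} P. Kunz, H. Molter, and M. Zehavi. In which graph structures can we efficiently find temporally disjoint paths and walks? In \emph{Proc. IJCAI}, 180--188, 2023.
\bibitem{MP} D. Marx and M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{Proc. ESA}, 2015.
\bibitem{GM13} N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.
\bibitem{GM16} N. Robertson and P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.
\bibitem{Sch94} A. Schrijver. Finding $k$ disjoint paths in a directed planar graph. \emph{SIAM J. Comput.} 23, 1994.
\bibitem{Sch15} A. Schrijver. Finding $k$ partially disjoint paths in a directed planar graph. arXiv:1504.00185, 2015.
\bibitem{Sey} P. D. Seymour. Disjoint paths in graphs. \emph{Discrete Math.} 29, 1980.
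\bibitem{Tho} C. Thomassen. 2-linked graphs. \emph{European J. Combin.} 1, 1980.
\end{thebibliography}

\end{document}
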